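\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Add}{Addendum}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Clog}{\C_{\log}}
\newcommand{\I}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cont}{cont}

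\begin{document}

\begin{center}
{\bf\LARGE Factorially convergent series for the\\[1ex]
\'Ecalle--Voronin invariants\\[1.5ex] of an arbitrary parabolic germ}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dudko and Sauzin wrote the \'Ecalle--Voronin invariants of a simple parabolic germ as geometrically convergent series of iterated integrals. We obtain series of the same kind for every parabolic germ, whatever its multiplicity and iterative residue, and also for parabolic Dulac germs. The $k$th term is $O(M^k/(2k)!)$. This estimate is sharp: for a complete system of invariants, the $k$th term has modulus $(M_0+o(1))^k/(2k)!$, where $M_0>0$ is given by a period of $\sqrt{\ze/(\ee^\ze-1)}\,\dd\ze$ and depends on the germ only through its multiplicity. We also give the Bridge equation along every path of the Borel plane, with coefficients in closed form.
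\end{abstract}

\section{Ramified Borel transforms and iterated integrals along arcs}

We begin with the analytic tools. Parabolic germs enter in Section~2, where the results are stated. See \cite{Sau} for the basic properties of the Borel and Laplace transforms.

Put $\om_m=2\pi\I m$, $\Om=2\pi\I\Z$, $\Om^*=\Om\setminus\{0\}$ and $\Pi_j=\{(-1)^j\RE\ze>0\}$. We write $x!$ for the Gamma function at $x+1$, and $\Clog$ for the universal cover of $\C^*$. A function is \emph{holomorphic near $\infty$} if, for each $\theta_0$, it is holomorphic on $\{z\in\Clog : |\arg z|<\theta_0,\ |z|>R\}$ for some $R$; likewise near~$0$. The symbols $O$, $o$, $\sim$ are uniform for bounded argument.

\begin{Def}\label{DefM}
Fix a variable $y=z+o(z)$ and a weight $\chi$ with $|\chi|\le\ee^{o(|z|)}$, both holomorphic near $\infty$. Let $j\in\Z$ and $\mu\in\Om$. Suppose that, far enough in each closed subsector of $|\arg z-j\pi|<\pi$, the function $g$ is holomorphic and $|g|\le|\ee^{-\mu z}|\,\ee^{o(|z|)}$. Its \emph{majors} are
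\[
\cM_\theta g(\ze)=-\frac1{2\pi\I}\int_{z_0}^{\ee^{\I\theta}\infty}\ee^{\ze y(z)}\chi(z)g(z)\,y'(z)\,\dd z,
\qquad |\theta-j\pi|<\pi .
\]
If $\mu=0$, we set $\hat g(\ze)=\cM_{j\pi-\theta}g(\ze)-\cM_{j\pi+\theta}g(\ze)$ for $\ze\in\Pi_j$, with $\theta$ close enough to $\pi$. This is the Borel transform of $\chi g$ with respect to $y$.
\end{Def}

The major $\cM_\theta g$ is holomorphic in the half-plane $\RE((\ze-\mu)\ee^{\I\theta})<0$. Varying $\theta$ continues it analytically around $\mu$, and changing $z_0$ adds an entire function.

Fix a real number $s\ge2$. If $b=O(z^{-s})$ is holomorphic near $\infty$, its ordinary Borel transform
\[
\cB b(\eta)=\frac1{2\pi\I}\int_{\ee^{-\I\arg\eta}(R+\I\R)}\ee^{\eta z}b(z)\,\dd z
\qquad\big(R\text{ large},\ |\arg z+\arg\eta|<\tfrac\pi2\big)
\]
is holomorphic on $\Clog$ and has Laplace transform $b$. Given one such function $a=O(z^{-s})$, we define a holomorphic kernel on $\C\times\Clog$ by
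\[
K(\xi,\eta)=\cB\Big(\frac{1-\ee^{-\xi a}}{\xi}\Big)(\eta),\qquad K(0,\eta)=\cB a(\eta).
\]
Taking $R=\max\{R_0,1/|\eta|\}$ in the integral gives, for bounded $\arg\eta$,
\begin{equation}\label{Kbound}
|K(\xi,\eta)|\le C|\eta|^{s-1}\ee^{|\xi|+R_0|\eta|}.
\end{equation}
The same choice shows that, locally uniformly in $\xi$,
\begin{equation}\label{Kequiv}
a\sim a_0z^{-s}\quad\Longrightarrow\quad K(\xi,\eta)\sim a_0\frac{\eta^{s-1}}{(s-1)!}\quad(\eta\to0).
\end{equation}

\begin{Def}
An \emph{arc} is a smooth injective immersion $\ga\colon[0,1]\to\C$ with $\ga(0)=0$ and $\ga(\sig)\notin\Om$ for $0<\sig<1$, together with a choice of $\arg\ga'(0)$. For $k\ge0$ we set
\begin{equation}\label{Ik}
I_k(\ga)=\int_{0<\sig_1<\dots<\sig_k<1}\ \prod_{i=0}^kK(\xi_i,\xi_{i+1}-\xi_i)\ \prod_{i=1}^k\frac{\xi_i\,\dd\xi_i}{1-\ee^{\xi_i}},
\end{equation}
where $\xi_i=\ga(\sig_i)$, $\sig_0=0$ and $\sig_{k+1}=1$. For $j\in\Z$ and $\om\in\Om^*$, we denote by $\ga^j_\om$ the half-circle of diameter $[0,\om]$ running in $\Pi_j$, with $\arg\ga'(0)=-j\pi$.
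\end{Def}

The difference quotient of an arc is continuous and zero-free on the triangle $0\le\sig\le\sig'\le1$. Hence $\xi_{i+1}-\xi_i$ is a well-defined point of $\Clog$, with bounded argument. From now on $Q(\ze)=\ze/(\ee^\ze-1)$.

\begin{Lm}\label{LmI}
\emph{(i)} For each arc $\ga$, the function $\sig\mapsto I_k(\ga|_{[0,\sig]})$ is continuous on $(0,1]$ and bounded by $M^{k+1}/(sk)!$, with $M$ independent of $k$.

\emph{(ii)} $I_k(\ga)$ does not change when $\ga$ is smoothly deformed through arcs with the same endpoint.
\end{Lm}

\begin{proof}
(i) We have $|K(\xi_i,\xi_{i+1}-\xi_i)|\le C(\sig_{i+1}-\sig_i)^{s-1}$ and $|Q(\xi_i)\ga'(\sig_i)|\le C/(1-\sig_i)$. Since $s\ge2$, the integrand is bounded, which gives continuity. The integral of this majorant is largest for $\sig=1$. Integrating it in $\sig_k,\dots,\sig_1$ in turn yields $C^{2k+1}\prod_{n=1}^k\mathrm B\big(s,n(s-1)\big)$, with Euler's Beta function. Now $\mathrm B(s,x)=O(x^{-s})$ for $x\ge1$, and Stirling's formula concludes.

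(ii) Write the integrand as $\Phi\prod\ga'(\sig_i)$, with $\Phi$ bounded and holomorphic in $\xi_1,\dots,\xi_k$. Its derivative in the deformation parameter, denoted by a dot, is the divergence
$\sum_i\partial_{\sig_i}\big(\Phi\,\dot\ga(\sig_i)\prod_{n\ne i}\ga'(\sig_n)\big)$.
Integrate over the simplex where all $\sig_{i+1}-\sig_i\ge\eps$. The flux through each face is $O(\eps)$, because it contains one of the factors $\dot\ga(\eps)$, $\dot\ga(1-\eps)$ or $\dot\ga(\sig)\ga'(\sig+\eps)-\dot\ga(\sig+\eps)\ga'(\sig)$. Let $\eps\to0$.
\end{proof}

\section{The invariants of a parabolic germ and the speed of convergence of their expansions}

We consider $F(w)=w+u(w)$, where $u$ is holomorphic near $0$ in $\Clog$ and
\begin{equation}\label{class}
u(w)\sim c\,w^{p+1}\big(\log\tfrac1w\big)^q,\qquad c\in\C^*,\quad p>0,\quad q\in\R .
\end{equation}
This covers all holomorphic tangent-to-identity germs $F\neq\mathrm{id}$, and so all parabolic germs after passing to an iterate. It also covers the parabolic Dulac and generalized Dulac germs of \cite{MR}. No asymptotic expansion is assumed beyond \eqref{class}. The simple parabolic germs of \cite{DS1,DS2} are the holomorphic ones with $p=1$.

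\begin{Prop}
The chart $z=\int\frac{\dd w}{u}+\frac12\log u$ conjugates $F$ to $f(z)=z+1+a(z)$, where $a$ is holomorphic near $\infty$ and
\[
a(z)\sim\frac{(p+1)(2p+1)}{12p^2}\,z^{-2}.
\]
\end{Prop}

\begin{proof}
Cauchy's estimates give $u'\sim(p+1)u/w$ and $u''\sim p(p+1)u/w^2$, and integration gives $z\sim-w/(pu)$. So $\dd\log z/\dd\log w\to-p$, and $\arg z+p\arg w$ has a limit. Hence $\log z$ is a univalent function of $\log w$ far to the left in each horizontal strip, and the inverse chart is holomorphic near $\infty$. Finally, by Taylor's formula,
$z(w+u)-z(w)=1+\frac1{12}(u'^2+uu'')+O\big((u/w)^3\big)$.
\end{proof}

In what follows, $f(z)=z+1+a(z)$ is any map with $a=O(z^{-s})$ holomorphic near $\infty$ and $s\ge2$. For a holomorphic germ one can make $s$ as large as desired: the formal Fatou coordinate truncated after $w^N$ is a chart with $s=1+(N+1)/p$.

For $|\arg z-j\pi|<\pi$, let $d_j(z)$ be the distance from $z$ to $(-1)^{j+1}\R^+$. When $d_j(z)$ is large, the orbit $f^{\pm n}(z)$, with sign $(-1)^j$, stays within distance $O(1/d_j(z))$ of $z\pm n$. This gives, as usual, the Fatou coordinates
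\[
v_j=\lim_{n\to\infty}(f^{\pm n}\mp n)=z+O(1/d_j(z)),\qquad v_j\circ f=v_j+1 .
\]
If $l=j\pm1$, then $v_j=h_{j,l}\circ v_l$ on an upper or lower half-plane, where $h_{j,l}-\mathrm{id}$ is $1$-periodic and tends to $0$ at imaginary infinity. We write these \emph{horn maps} as
\[
h_{j,l}(Z)=Z+(j-l)\sum_\om A^j_\om\,\ee^{-\om Z},\qquad \om\in\Om^*,\quad \sgn\IM\om=(-1)^j(j-l).
\]
The numbers $A^j_\om$ ($j\in\Z$, $\om\in\Om^*$) are the \emph{\'Ecalle--Voronin invariants}. Since $h_{l,j}=h_{j,l}^{-1}$, those with odd $j$ already determine all the horn maps. For $\mu\in\Om$ we also expand
\begin{equation}\label{H}
\ee^{-\mu h_{j,l}(Z)}\,h_{j,l}'(Z)=\sum_{\nu\in\Om}H^{j,l}_{\mu,\nu}\,\ee^{-\nu Z}.
\end{equation}
Each $H^{j,l}_{\mu,\nu}$ is a polynomial in the $A^j_\om$. It vanishes unless $\nu=\mu$ or $\sgn\IM(\nu-\mu)=(-1)^j(j-l)$.

\begin{Th}\label{ThB}
For any $y$ and $\chi$ as in Definition~\ref{DefM}, the function $\hat v_j$ extends to the universal cover of $\C\setminus\Om$. Let $\Ga$ be a path in $\C\setminus\Om$ from $\Pi_j$ to $\Pi_{j+r}$ which crosses $\I\R$ successively at $\ze_1,\dots,\ze_r$. Then, near each $\om\in\Om^*$,
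\begin{equation}\label{bridge}
\cont_\Ga\hat v_j=\sum_lC^\Ga_{\om,l}\,\cM_{l\pi}(\ee^{-\om v_l})+\text{a germ holomorphic at }\om,
\end{equation}
with
\begin{equation}\label{C}
C^\Ga_{\om,l}=\frac1\om\sum(j_0-j)\,H^{j,j_0}_{0,\mu_0}H^{j_0,j_1}_{\mu_0,\mu_1}\cdots H^{j_{r-1},j_r}_{\mu_{r-1},\mu_r}.
\end{equation}
The last sum runs over the sequences $(j_i,\mu_i)\in\Z\times\Om$, $0\le i\le r$, such that
\[
j_0=j\pm1,\qquad j_i=j_{i-1}+(-1)^{j_{i-1}}\sgn\IM(\ze_i-\mu_{i-1}),\qquad (j_r,\mu_r)=(l,\om).
\]
Both sums have finitely many non-zero terms.
\end{Th}

\begin{Th}\label{ThS}
For all $j\in\Z$ and $\om\in\Om^*$ there is $M>0$ such that
\[
A^j_\om=\sum_{k\ge0}S^j_{\om,k},\qquad\text{where}\quad S^j_{\om,k}=2\pi\I\,I_k(\ga^j_\om)\quad\text{and}\quad|S^j_{\om,k}|\le\frac{M^{k+1}}{(sk)!}.
\]
\end{Th}

\begin{Th}\label{ThR}
Suppose $a\sim a_0z^{-s}$ with $a_0\ne0$, and let $\om=2\pi\I m$, $m\neq0$. If $j$ is odd, or if $2|m|\le s$, then
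\[
\lim_{k\to\infty}\big((sk)!\,|S^j_{\om,k}|\big)^{1/k}=|a_0|\,\bigg|\int_{\ga^j_\om}\Big(\frac{\ze}{\ee^\ze-1}\Big)^{1/s}\dd\ze\bigg|^s>0 .
\]
\end{Th}

\begin{Rem}
For a simple parabolic germ $y\mapsto y+1-\rho y^{-1}+O(y^{-2})$, one may take $z=y+\rho\log y$ and $s=2$. The invariants of \cite{DS2} are then $A_m=-A^0_{-\om_m}$ and $A_{-m}=\ee^{-4\pi^2m\rho}A^0_{\om_m}$, for $m>0$. With the weight $\chi=y^{\rho\om}$, the product $\chi\,\ee^{-\om v_l}$, as a function of $y$, depends only on the parity of $l$. So \eqref{bridge} collapses to the Bridge equation of \cite[Theorem~1]{DS2}, with constant $\sum_lC^\Ga_{\om,l}$.

The integrals \eqref{Ik} are modelled on the residua of \cite{DS2}. There the exponent $\rho\om$ is removed by a truncation and a twist depending on $\om$, and the residua are shown to be $O(\Lambda^k)$ with $\Lambda<1$. Here the logarithm and all the polar terms are absorbed in the chart. This makes the kernel ramified, which is why we integrate along embedded arcs.
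\end{Rem}

\begin{Rem}
For holomorphic germs of any multiplicity, resurgence and the Bridge equation are due to \'Ecalle \cite{Eca81}. Their link with the sectorial transition maps, on which our proof of Theorem~\ref{ThB} rests, is classical; see \cite{Mal,KMRR}. What that theorem adds is the class \eqref{class} and the closed form \eqref{C}. Expansions of the invariants in multizeta values are given by Bouillot and \'Ecalle \cite{BE}, who concentrate on $p=1$, $\rho=0$ and sketch the general holomorphic case. See also \cite{Eca}, which discusses the invariants as entire functions of the Taylor coefficients. The horn maps of Dulac germs were constructed in \cite{MR}. The form $\dd z$ of the Proposition is a truncation of Buff's form $\frac{(F'-1)\,\dd w}{(F-w)\log F'}$; see \cite{PZ}. To our knowledge, Theorems~\ref{ThS} and~\ref{ThR} are new.
\end{Rem}

\begin{Rem}
The map $f^-(z)=-f^{-1}(\ee^{\I\pi}z)$ has the same $s$ and $|a_0|$ as $f$, and $A^j_\om(f)=-A^{j-1}_{-\om}(f^-)$. So \emph{every} invariant has an expansion whose exact rate is given by Theorem~\ref{ThR}. For even $j$ and $2|m|>s$, we do not determine the exact rate of the expansion built from $f$ itself. We only have the upper bound of Lemma~\ref{LmRate} below.
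\end{Rem}

\begin{Add}
\emph{(a)} For every germ \eqref{class}, in the chart of the Proposition, every odd $j$ and every $\om\in\Om^*$,
\[
|S^j_{\om,k}|=\frac{(M_0+o(1))^k}{(2k)!},\qquad
M_0=\frac{(p+1)(2p+1)}{12p^2}\,\bigg|\int_{\ga^1_\om}\sqrt{\frac{\ze}{\ee^\ze-1}}\,\dd\ze\bigg|^2>0.
\]
\emph{(b)} For every path $\Ga$, each $C^\Ga_{\om,l}$ is the sum of an explicit series with terms $O(M^k/(sk)!)$.
\end{Add}

\begin{proof}
Part (a) is Theorem~\ref{ThR} combined with the Proposition. For (b), substitute the series of Theorem~\ref{ThS} in the polynomial \eqref{C} and take Cauchy products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Choose an integer $N$ such that $\Ga$ and $\om$ lie in the strip $\Sigma=\{|\IM\ze|<2\pi N\}$. Call a function \emph{negligible} if it can be continued along all paths of $\Sigma\setminus\{0\}$. The majors of constants are negligible, since they extend to $\Clog$. Let $e_0(Z)=Z$ and $e_\mu(Z)=-\ee^{-\mu Z}/\mu$ for $\mu\ne0$. Set $M_{l,\mu}=\cM_{l\pi}(e_\mu\circ v_l)$, which is holomorphic in $\Pi_{l+1}$.

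Let $\mu\in\Om\cap\Sigma$ and $l'=l\pm1$. Turning $\theta$ from $l\pi$ towards $l'\pi$ continues $M_{l,\mu}$ to the whole of $\Pi_l$, across the half-line
\[
\{\ze\in\I\R : (-1)^l\sgn\IM(\ze-\mu)=l'-l\}.
\]
In particular $M_{l,\mu}$ is regular at each point of $\I\R\setminus\{\mu\}$. In the vertical direction $\theta=(l+l')\pi/2$, integration of \eqref{H} gives
\[
e_\mu\circ v_l=\sum_{\nu\in\Om\cap\Sigma}H^{l,l'}_{\mu,\nu}\,e_\nu\circ v_{l'}+\text{const}+O\big(\ee^{-2\pi N|\IM z|}\big).
\]
Apply $\cM_\theta$. The remainder contributes a function holomorphic in $\Sigma$. Therefore the continuation of $M_{l,\mu}$ across that half-line is
\begin{equation}\label{cross}
\sum_{\nu\in\Om\cap\Sigma}H^{l,l'}_{\mu,\nu}\,M_{l',\nu}+\text{a negligible function}.
\end{equation}

By definition, $\hat v_j$ is the difference of the two continuations of $M_{j,0}$. Up to a negligible function, it thus equals $\sum_{j_0=j\pm1}\sum_{\mu_0}(j-j_0)H^{j,j_0}_{0,\mu_0}M_{j_0,\mu_0}$. We apply \eqref{cross} at each crossing $\ze_1,\dots,\ze_r$. As $N$ is arbitrary, this continues $\hat v_j$ to all the half-planes that make up the universal cover. In the resulting combination, only the terms $M_{l,\om}=-\frac1\om\cM_{l\pi}(\ee^{-\om v_l})$ can be singular at $\om$. This gives \eqref{bridge} and \eqref{C}, with the $\mu_i$ restricted to $\Sigma$.

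That restriction discards nothing. Indeed, in a non-zero term of \eqref{C}, $\mu_{i-1}$ lies on the segment $[\ze_i,\mu_i]$, so $|\mu_i|\le\max\{|\om|,|\ze_1|,\dots,|\ze_r|\}$ for all~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThS}]
Take $y=z$ and $\chi=1$. The function $\ph=v_j-z$ is $O(1/z)$ on the closed subsectors of $|\arg z-j\pi|<\pi$. Hence $\hat\ph=\hat v_j$ is bounded near $0$ and of exponential type on the ray $\ee^{-\I j\pi}\R^+$, and $\ph$ is its Laplace transform along this ray. For large $z$ of argument $j\pi$, with integrals along the same ray,
\[
\ph(f(z))=\int\ee^{-\xi(z+1)}\Big(1-\xi\int\ee^{-\eta z}K(\xi,\eta)\,\dd\eta\Big)\hat\ph(\xi)\,\dd\xi .
\]
The double integral converges absolutely by \eqref{Kbound}. The equation $\ph-\ph\circ f=a$ therefore says that $U=(1-\ee^{-\ze})\hat\ph$ satisfies
\[
U(\ze)=K(0,\ze)-\int_0^\ze K(\xi,\ze-\xi)\,Q(\xi)\,U(\xi)\,\dd\xi
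\]
on the ray. Iterating this Volterra equation gives $U(\ze)=\sum_kI_k([0,\ze])$. The bound of Lemma~\ref{LmI} is locally uniform in $\ze\in\Pi_j$, so both sides are holomorphic and the identity holds in $\Pi_j$.

Let $\ga=\ga^j_\om$. For $\sig<1$, the circular arc $\ga|_{[0,\sig]}$ can be deformed into its chord inside $\Pi_j$. By Lemma~\ref{LmI},
\[
U(\ga(\sig))=\sum_kI_k(\ga|_{[0,\sig]})\longrightarrow\sum_kI_k(\ga)\qquad(\sig\to1).
\]
On the other hand, Theorem~\ref{ThB} with $r=0$ gives $\hat\ph=A^j_\om\,\cM_{l\pi}(\ee^{-\om v_l})+O(1)$ near $\om$, for one of the values $l=j\pm1$. Since $\ee^{-\om v_l}\sim\ee^{-\om z}$ on the ray of integration, $2\pi\I(\ze-\om)\cM_{l\pi}(\ee^{-\om v_l})\to1$ as $\ze\to\om$ non-tangentially in $\Pi_j$. Hence $2\pi\I\,U(\ga(\sig))\to A^j_\om$. The estimate is Lemma~\ref{LmI}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThR}]
For an arc $\ga$ ending in $\Om^*$, let $\ell(\ga)=\int_\ga|Q|^{1/s}|\dd\ze|$. Call $\ga$ \emph{straight} if $Q^{1/s}\dd\ze$ has constant argument along it, so that $|\int_\ga Q^{1/s}\dd\ze|=\ell(\ga)>0$. Both $I_k(\ga)$ and $\int_\ga Q^{1/s}\dd\ze$ are invariant under deformation. The theorem thus follows from the next two lemmas.
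\end{proof}

\begin{Lm}\label{LmStraight}
If $j$ is odd or $2|m|\le s$, then $\ga^j_{\om_m}$ can be deformed through arcs into a straight arc.
\end{Lm}

\begin{proof}
By symmetry we assume $m\ge1$. Homotopic simple arcs joining two punctures of a surface are smoothly isotopic \cite[\S1.2.7]{FM}. So it suffices to find, in the right homotopy class, a simple curve which a primitive $\Phi$ of $Q^{1/s}$ maps injectively to a segment. Such a curve is smooth up to its ends, because $\Phi$ is a local coordinate at $0$ and $(\Phi-\Phi(\om_m))^{s/(s-1)}$ is one at $\om_m$.

We shall twice use the following fact. If $\arg g\in[0,\frac\pi2]$ and $\nu>0$ are strictly decreasing on an interval, then
\begin{equation}\label{mono}
\arg\int\nu g>\arg\int g .
\end{equation}
Indeed, $2\IM\big(\int\nu g\cdot\int\bar g\big)=\iint(\nu(\sig)-\nu(\tau))\IM\big(g(\sig)\bar g(\tau)\big)\dd\sig\,\dd\tau>0$.

Let $P(\ze)=Q(-\ze)=\ee^\ze Q(\ze)$. In the first quadrant, $\arg P$ is bounded and harmonic. It equals $0$ on $\R^+$, and $\tau/2$ at $\om_n+\I\tau$ for $0<\tau<2\pi$. Thus $0<\arg P<\pi$ in the open quadrant.

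\smallskip\noindent\emph{Even $j$.} On the closed first quadrant, set
\[
T(\ze)=\int_0^\infty Q(\ze+r)^{1/s}\dd r=\ee^{-\ze/s}J(\ze),\qquad J(\ze)=\int_0^\infty\ee^{-r/s}P(\ze+r)^{1/s}\dd r .
\]
The function $J$ is continuous, zero-free and $O(1+|\ze|)$. Both $J$ and $P^{1/s}$ have argument in $[0,\frac\pi2)$. So $\log T$ is proper, and it is injective because $(\log T)'=-P^{1/s}/J$ has negative real part. It maps $\R^+$ to a horizontal half-line, and $\arg T(\I\tau)$ decreases to $-\infty$. Consequently $T$ maps the open quadrant bijectively onto $\{r\,T(\I\tau):0<r<1,\ \tau>0\}\subset\Clog$.

We have $\arg J(0)=0$. For $n\ge1$, $J(\om_n)$ is a positive multiple of
\[
\int_0^\infty(\I+\tau)^{1/s}(\ee^{2\pi n\tau}-1)^{-1/s}\dd\tau .
\]
Since $(\ee^{2\pi n\tau}-1)/(\ee^{2\pi(n+1)\tau}-1)$ decreases in $\tau$, \eqref{mono} shows that $\arg J(\om_n)$ is strictly increasing in $n$. Therefore, for $0<2(n'-n)\le s$, the sector
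\[
\{r\,T(\I\tau):0\le r\le1,\ 2\pi n\le\tau\le2\pi n'\}
\]
has aperture less than $2\pi(n'-n)/s\le\pi$. Its curved side runs clockwise, and the argument of its tangent $-\I Q(\I\tau)^{1/s}$ decreases, with slope $-\frac1{2s}$ and jumps $-\frac\pi s$. The sector is thus convex, and the open chord from $T(\om_n)$ to $T(\om_{n'})$ lies in its interior. For $n=0$ and $n'=m$, the preimage of this chord is the desired curve.

The choice $n'=n+1$ is always allowed. Let $\Lambda_n$ be the preimage of the open region between the corresponding chord and curved side. The sets $\Lambda_n$ are disjoint, because $\arg T$ ranges over disjoint intervals on them.

\smallskip\noindent\emph{Odd $j$.} For $m=1$ the left and right half-circles are homotopic, so let $m\ge2$. On the closed second quadrant, set $\Phi(\ze)=\int_0^\ze Q^{1/s}$. There $-\frac\pi2<\arg\Phi'\le0$ and $|\Phi'|\ge|\ze/2|^{1/s}$, so $\Phi$ is injective and proper. It maps $\R^-$ onto itself, and
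\[
\frac{\dd}{\dd\tau}\Phi(\om_n+\I\tau)=\I\,\ee^{-\I\tau/2s}\Big(\frac{2\pi n+\tau}{2\sin(\tau/2)}\Big)^{1/s},\qquad 0<\tau<2\pi .
\]
Hence $\Phi(\R^-\cup\I\R^+)$ is the graph of a non-decreasing function, strictly concave between consecutive points $\Phi(\om_n)$. The open quadrant is mapped onto the region above this graph. By \eqref{mono}, $\arg\big(\Phi(\om_{n+1})-\Phi(\om_n)\big)$ is strictly increasing in $n$. So the polygon formed by $\R^-$ and the segments $[\Phi(\om_n),\Phi(\om_{n+1})]$ is a convex graph, with a corner at each $\Phi(\om_n)$.

Across $(\om_n,\om_{n+1})$, the function $\Phi$ continues as an affine function of $T$. It thus maps $\Lambda_n$ bijectively onto the region between the $n$th concave piece and its chord. Adding these intervals and the $\Lambda_n$ to the open quadrant, we get a domain in $\C\setminus\Om$ which $\Phi$ maps bijectively onto the convex open set above the polygon. This set contains the open segment $(0,\Phi(\om_m))$, whose preimage is the desired curve. Convexity provides the homotopy to the half-circle.
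\end{proof}

\begin{Lm}\label{LmRate}
Suppose $a\sim a_0z^{-s}$ with $a_0\ne0$, and let $\ga$ be an arc ending in $\Om^*$. Then $\limsup\big((sk)!\,|I_k(\ga)|\big)^{1/k}\le|a_0|\,\ell(\ga)^s$. If $\ga$ is straight, the sequence converges to this bound.
\end{Lm}

\begin{proof}
We estimate the entire function $\sum t^kI_k(\ga)$ by comparison with a renewal equation, and then apply the saddle-point method.

\smallskip\noindent\emph{Step 1: rescaling.}
Let $\ell=\ell(\ga)$. Parametrize $\ga$ as $\ze(x)$, $0\le x\le1$, with $|Q(\ze)|\,|\ze'|^s=\ell^s$. Since $Q$ has a simple pole at the endpoint, $(1-x)^{-1/(s-1)}\ze'(x)$ is continuous and zero-free on $[0,1]$. For $x'<x$, define $r(x',x)$ by
\[
K\big(\ze(x'),\ze(x)-\ze(x')\big)=a_0\frac{(x-x')^{s-1}}{(s-1)!}\,\ze'(x')^{s-1}\,r(x',x).
\]
Write $\ze(x)-\ze(x')$ as the integral of $\ze'$. Then \eqref{Kbound} shows that $r$ is bounded, and \eqref{Kequiv} shows that, uniformly as $x-x'\to0$,
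\begin{equation}\label{r}
r(x',x)=\Theta\Big(\frac{x-x'}{1-x'}\Big)+o(1),\qquad
\Theta(\theta)=\Big(\int_0^1(1-\tau\theta)^{\frac1{s-1}}\dd\tau\Big)^{s-1}.
\end{equation}
On $[0,1]$ the function $\Theta$ is continuous, with $\Theta(0)=1$ and $\ee^{-1}\le\Theta\le1$.

Let $U_t(x)=\sum_kt^kI_k(\ze|_{[0,x]})$ and $\la=|ta_0|^{1/s}\ell$. For $0\le X\le\la$ put
\[
W(X)=\frac{\la^{s-1}\ee^{-X}}{a_0\ze'(0)^{s-1}}\,U_t(X/\la),\qquad\ka(X)=\frac{X^{s-1}\ee^{-X}}{(s-1)!}.
\]
The Volterra equation satisfied by $U_t$ becomes
\begin{equation}\label{W}
W(X)=\ka(X)\,r\big(0,\tfrac X\la\big)+\int_0^X\ka(X-Y)\,\ee^{\I\phi}\,r\big(\tfrac Y\la,\tfrac X\la\big)W(Y)\,\dd Y .
\end{equation}
Here $\ee^{\I\phi}=-ta_0Q(\ze)\ze'^s/\la^s$, evaluated at $Y/\la$, has modulus $1$.

For $\eps>0$, the integral operator in \eqref{W} has norm at most $(1+\eps)^{-s}+o(1)$ as $\la\to\infty$, for the norm $\sup\ee^{-\eps X}|W(X)|$. Hence
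\begin{equation}\label{up}
|U_t(1)|\le\ee^{(1+o(1))\la}.
\end{equation}
Cauchy's inequality on the circle $\la=sk$ gives the first assertion.

\smallskip\noindent\emph{Step 2: comparison with a convolution equation.}
From now on $\ga$ is straight. Then $\phi\in[-\pi,\pi]$ does not depend on $Y$, and equals $\arg t$ up to a constant. Let $G_\psi=\sum_{n\ge1}\ee^{\I n\psi}\ka^{*n}$. Its Laplace transform is $\ee^{\I\psi}/((1+\eta)^s-\ee^{\I\psi})$, whose poles lie on $|1+\eta|=1$. Shifting the inversion contour to $\RE\eta=-2c$, with small $c\in(0,\frac12)$, we get
\begin{equation}\label{G}
|G_0(X)-\tfrac1s|\le C\ee^{-2cX},\qquad |G_\psi(X)|\le C\ee^{-2cX}\quad(\delta\le|\psi|\le\pi).
\end{equation}
The constants depend only on $s$ in the first estimate, and on $s$ and $\delta>0$ in the second.

Define $E$ by $W=\ka+E+\ee^{\I\psi}\ka*W$, so that
\begin{equation}\label{res}
W=\ee^{-\I\psi}G_\psi+E+G_\psi*E .
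\end{equation}
Let $N(X)=\ee^{-cX}\max\{1,\ \sup_{Y\le X}\ee^{cY}|W(Y)|\}$. For each $\eps>0$ there is $D>0$ such that, for $\la$ large and $|\phi-\psi|$ small,
\begin{equation}\label{E}
|E(X)|\le\eps N(X)\qquad\text{for }0\le X\le X_0:=\la-D .
\end{equation}
Indeed, $\ka(X)\ee^{cX}$ is integrable and tends to $0$. Up to an error $\frac\eps2N(X)$, only the part of \eqref{W} where $X-Y$ is below a fixed bound therefore matters (with $Y=0$ for the first term). On that part $\frac{X-Y}{\la-Y}=O(1/D)$, so $r$ is close to $1$ by \eqref{r}.

\smallskip\noindent\emph{Step 3: the range $\delta\le|\phi|\le\pi$.}
Take $\psi=\phi$. By \eqref{G}--\eqref{E}, $|W|\le C\ee^{-cX}+C\eps N$ on $[0,X_0]$, with $C\ge1$ independent of $\eps$. For small $\eps$ this gives $N\le2C\ee^{-cX}$ there. Gronwall's lemma, applied to \eqref{W} on the remaining interval of length $D$, yields $W(\la)=O(\ee^{-c\la})$. Thus
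\begin{equation}\label{off}
U_t(1)=O(\ee^{(1-c)\la})\qquad\text{for }\delta\le|\phi|\le\pi .
\end{equation}

\smallskip\noindent\emph{Step 4: a lower bound for small $\phi$.}
Take $\psi=0$ and let $\beta(X)=\frac1s(1+\int_0^XE)$. In this step $C\ge1$, $C_1$ and $C_2$ depend only on $s$, and $\eps$ is small in terms of $s$. On $[0,X_0]$, \eqref{G}--\eqref{E} give
\begin{equation}\label{beta}
|W-\beta|\le C\ee^{-cX}+C\eps N,\qquad|\beta'|\le\eps N .
\end{equation}
We have $\beta'(0)=0$. As long as $|\beta'|\le c|\beta|$, the function $\ee^{cX}|\beta|$ is non-decreasing and at least $1/s$. Then \eqref{beta} gives $N\le(1+Cs)|\beta|+C\eps N$, so
\[
N\le C_1|\beta|,\qquad|\beta'|\le C_1\eps|\beta|\le\tfrac c2|\beta| .
\]
By continuity these inequalities hold on all of $[0,X_0]$. In particular $|\beta(X_0)|\ge\frac1s\ee^{-C_1\eps\la}$. Together with \eqref{beta}, they show that $V=W/\beta(X_0)$ satisfies, for large $\la$,
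\[
|V(X_0-Y)-1|\le C_2\eps\,\ee^{cY}\qquad(0\le Y\le X_0).
\]

It remains to cross $[X_0,\la]$, where $r$ is no longer close to $1$ but is almost positive. Keep $\eps$ and $D$ fixed, let $\la\to\infty$ and $\phi\to0$, and write $\Theta$ for $\Theta(\frac{X-Y}{\la-Y})$. On that interval \eqref{W} reads
\[
V(X)=B(X)+\int_{X_0}^X\ka(X-Y)\big(\Theta+o(1)\big)V(Y)\,\dd Y,
\]
where $B(X)=\int_0^{X_0}\ka(X-Y)\,\Theta\,V(Y)\,\dd Y+o(1)$ is bounded. The substitution $Y\mapsto Y/(1-c)$ shows that $\int_0^\infty\ka(b+Y)\ee^{cY}\dd Y\le2^s\int_b^\infty\ka$ for all $b\ge0$. Hence
\[
\RE B(X)\ge(\ee^{-1}-2^sC_2\eps)\int_D^\infty\ka-o(1),
\]
which is bounded below by a positive constant. The solution of the Volterra equation with source $B$ and non-negative kernel $\ka\Theta$ has real part at least $\RE B$. It differs from $V$ by $o(1)$, because the interval has fixed length. So $|V(\la)|$ is bounded below, and
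\begin{equation}\label{low}
|U_t(1)|\ge\ee^{(1-2C_1\eps)\la}\qquad\text{for }\la\ge\la_0(\eps),\quad|\phi|\le\delta_0(\eps).
\end{equation}

\smallskip\noindent\emph{Step 5: the coefficients.}
Write $t=-(sk\xi)^s/(a_0\ze'(0)^s)$, so that $\la=sk|\xi|$ and $\phi=s\arg\xi$. By \eqref{low}, for large $k$ the function $g_k(\xi)=\frac1{sk}\log U_t(1)$ is holomorphic in a fixed disc around $1$. By \eqref{up} and \eqref{low}, $\RE g_k\le|\xi|+o(1)$, and $\RE g_k\to\xi$ for real $\xi$. The functions $g_k-\I\IM g_k(1)$ thus form a normal family. Any limit $g$ satisfies $\RE g\le|\xi|$ with equality on the real axis, which forces $g(\xi)=\xi$.

Hence $g_k-\log\xi$ has a critical point $\xi_k\to1$. Let $t_k$ be the corresponding value of $t$. In Cauchy's formula
\[
I_k(\ga)=\frac1{2\pi}\int_{-\pi}^{\pi}U_{t_k\ee^{\I\vartheta}}(1)\,(t_k\ee^{\I\vartheta})^{-k}\,\dd\vartheta,
\]
divide the integrand by its value at $\vartheta=0$. The quotient is $\exp\big(-k\vartheta^2(\frac1{2s}+o(1)+O(\vartheta))\big)$ on a small fixed interval around $0$. By \eqref{off}, it is exponentially small in $k$ outside this interval. Therefore $I_k(\ga)\sim\sqrt{s/(2\pi k)}\;U_{t_k}(1)\,t_k^{-k}$, and
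\[
|I_k(\ga)|^{1/k}\sim|a_0|\,\ell^s\Big(\frac{\ee}{sk}\Big)^s .
\]
Stirling's formula completes the proof.
\end{proof}

\end{document}
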